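\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Limit points of partial sums of Dirichlet series, with applications to trigonometric and universal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a general Dirichlet series converges somewhere and that its sum $f$ extends meromorphically to a half-plane. Fix any subsequence of the partial sums. We prove that, at almost every boundary point where $f$ has a nontangential limit, either the subsequence is unbounded in every direction, or it is bounded and its limit points form a union of circles centred at that limit. Examples show that no further restriction can be placed on the set of limit points. This strengthens a theorem of Gardiner and Manolaki on convergent subsequences, and yields its analogue for real trigonometric series. The method also shows that partial sums taken at Hadamard gaps converge almost everywhere that $f$ has a nontangential limit.
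\end{abstract}

\section{Partial sums of general Dirichlet series}

Let $0\leq\lambda_1<\lambda_2<\cdots$, where $\lambda_n\to\infty$, and let
\[
S_m(s)=\sum_{n=1}^{m}a_ne^{-\lambda_ns}\qquad(s=\sigma+it\in\C)
\]
be the partial sums of a Dirichlet series. When the series converges absolutely on $\C_+=\{\sigma>0\}$ to a function $f$, Gardiner and Manolaki (Theorem 1 of \cite{GM2}) proved that the limit of a subsequence $(S_{m_k})$ coincides with the nontangential limit of $f$ at almost every point of $i\R$ where both exist. They had earlier obtained this for Taylor series \cite{GM1}. Below we drop the assumption that the subsequence converges, and determine which sets can arise as its set of limit points. The series will not be required to converge, even conditionally, near $i\R$.

We write $f\in M(\C_+)$ if $f$ is meromorphic on $\C_+$ and is the sum of a convergent series $\sum a_ne^{-\lambda_ns}$ for all sufficiently large $\sigma$. Throughout, $F$ is the set of points $\zeta\in i\R$ at which $f$ has a finite nontangential limit, and this limit is called $f(\zeta)$.

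\bigskip

\noindent\textbf{Definition } A \emph{sector} is a set of the form
\[
\Sigma(R,\theta,\alpha)=\{\rho e^{i\phi}:\rho>R,\ |\phi-\theta|<\alpha\}\qquad(R>0,\ \theta\in\R,\ 0<\alpha\leq\pi/2).
\]
A sequence in $\C$ is \emph{unbounded in every direction} if it meets every sector. Limit points are understood to be finite, and circles may have radius $0$.

\begin{theorem}\label{one}
Let $f\in M(\C_+)$ and let $(S_{m_k})$ be any subsequence of $(S_m)$. For almost every $\zeta\in F$, one of the following holds:
\begin{enumerate}
\item[(i)] $(S_{m_k}(\zeta))$ is bounded, and its set of limit points is a union of circles centred at $f(\zeta)$;
\item[(ii)] $(S_{m_k}(\zeta))$ is unbounded in every direction.
\end{enumerate}
\end{theorem}

A convergent sequence cannot satisfy (ii), and it satisfies (i) only if its limit is $f(\zeta)$. Thus Theorem \ref{one} contains the results of \cite{GM1} and \cite{GM2} just quoted. To illustrate the weaker hypothesis on the series, consider $\sum\mu(n)n^{-s}$, where $\mu$ is the M\"obius function. On any vertical line, a subsequence of its partial sums must tend to the reciprocal of the Riemann zeta function at almost every point where it converges. No information about the zeros is needed for this.

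The circular structure in (i) was discovered by Marcinkiewicz and Zygmund (\cite{MZ}; see also Vol.~II, p.~178 of \cite{Z}). They showed that, at almost every point of the unit circle $\T$ where a Taylor series is $(C,1)$ summable, the limit points of its partial sums form a union of circles centred at the $(C,1)$ sum. An extension to $(C,k)$ summability is due to Katsoprinakis and Papadimitrakis \cite{KP}. Ces\`aro summability is much stronger than the existence of a nontangential limit; for instance, it forces polynomial growth of the coefficients. On the other hand, the theorem of \cite{MZ} does not need the partial sums to be bounded. Our next result shows that circular structure is entirely lost in case (ii), even for the full sequence, and that every set of limit points permitted by Theorem \ref{one} occurs.

We regard Taylor series as Dirichlet series in $s$, where $z=e^{-s}$. Let $\mathcal{A}$ be the class of functions that are holomorphic on the unit disc $\D$ and continuous on $\overline{\D}\setminus\{1\}$, and let $T_nf$ be the $n$th Taylor polynomial of $f$ about $0$.

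\begin{theorem}\label{two}
(a) Let $L$ be a nonempty compact union of circles centred at $0$. There exist $f\in\mathcal{A}$ and $(m_k)$ such that, for almost every $z\in\T$, the sequence $(T_{m_k}f(z))$ is bounded and its set of limit points is $f(z)+L$.

(b) Let $L$ be any closed subset of $\C$. There exists $f\in\mathcal{A}$ such that, for almost every $z\in\T$, the full sequence $(T_nf(z))$ is unbounded and its set of limit points is $f(z)+L$.
\end{theorem}

Ostrowski's overconvergence theorem says that partial sums of a Taylor series taken at Hadamard gaps converge near each regular point of the circle of convergence. It turns out that, apart from a null set, a nontangential limit suffices for convergence on the boundary.

\begin{theorem}\label{three}
Let $f\in M(\C_+)$. If $\liminf_{k\to\infty}\lambda_{m_k+1}/\lambda_{m_k}>1$, then $S_{m_k}\to f$ almost everywhere on $F$.
\end{theorem}

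This may be compared with Theorem 3 of \cite{GM2}. That result gives convergence at a prescribed point, but assumes that $\lambda_{m_k+1}/\lambda_{m_k}\to\infty$, that $(S_{m_k})$ is uniformly bounded on an interval about the point, and that $f'$ is bounded on a suitable tangential approach region.

\begin{remark}
In Theorem \ref{one}, radial limits cannot replace nontangential limits, and the exceptional set can have Hausdorff dimension $1$. Both facts already hold for convergent subsequences, by results of Costakis and of Beise, Meyrath and M\"uller, respectively; see Section 1 of \cite{GM1}.
\end{remark}

\section{Applications to trigonometric and universal series}

By Theorem \ref{one}, the real parts of the partial sums control the sums themselves.

\begin{corollary}\label{C1}
Let $f\in M(\C_+)$ and let $(S_{m_k})$ be a subsequence of $(S_m)$. Almost everywhere on $F$,
\[
\limsup_{k\to\infty}\Re(S_{m_k}-f)=-\liminf_{k\to\infty}\Re(S_{m_k}-f)=\limsup_{k\to\infty}|S_{m_k}-f|,
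\]
the value $+\infty$ being allowed. In particular, $S_{m_k}\to f$ at almost every point of $F$ where $(\Re S_{m_k})$ has a limit in $[-\infty,+\infty]$.
\end{corollary}

This leads to a version of the theorem of \cite{GM1} for trigonometric series.

\begin{corollary}\label{C2}
Let $u(re^{i\theta})=\sum_{n\geq0}(\alpha_n\cos n\theta+\beta_n\sin n\theta)r^n$ be a real harmonic function on $\D$, let $s_m(\theta)$ be the $m$th partial sum of this series when $r=1$, and let $(s_{m_k})$ be a subsequence. At almost every point where $u$ has a finite nontangential limit and $(s_{m_k})$ has a limit in $[-\infty,+\infty]$, the two limits are equal, and the corresponding partial sums of the conjugate series converge to the nontangential limit of the conjugate function.
\end{corollary}

For the full sequence of partial sums, the almost everywhere convergence of the conjugate of a convergent series is a theorem of Plessner (see Chapter XIII of \cite{Z}), and the impossibility of an infinite limit on a set of positive measure is a theorem of Konyagin \cite{K}. Those results need no assumption about $u$. For subsequences some assumption is unavoidable, since there are universal series, whose partial sums approximate arbitrary continuous functions on boundary intervals. Universal Dirichlet series were constructed by Bayart \cite{B} and, for general exponents satisfying $\lambda_{n+1}-\lambda_n\to0$, by Mouze \cite{Mo}. The following conclusion was obtained in \cite{GM2} for universal ordinary Dirichlet series. We now need only information about the real parts of two subsequences.

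\begin{corollary}\label{C3}
Let $f\in M(\C_+)$ and $E\subset i\R$. Suppose that two subsequences of $(\Re S_m)$ have different limits in $[-\infty,+\infty]$ at each point of $E$. Then, for almost every $\zeta\in E$, the image under $f$ of every Stolz triangle at $\zeta$ is dense in the Riemann sphere.
\end{corollary}

\section{Proof of Theorem \ref{one}}\label{main}

From \cite{GM1,GM2} we borrow the idea of studying $\log|S_{m_k}-f|$, divided by the frequency, on a union of triangles where $f$ is bounded. The Green function estimate used there is unavailable, because the partial sums are not known to be bounded anywhere on $i\R$. We instead approximate $e^{\lambda_{m_k}s}S_{m_k}(s)$ locally by polynomials of low degree. This shows that $S_{m_k}(it)$ rotates rapidly wherever it is large. A maximal inequality then handles all $k$ at once, and leads to a formula of Rogosinski type. The final passage from this formula to circular structure follows \cite{MZ}.

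We write $|E|$ for the Lebesgue measure of $E\subset\R$, and $D(z,r)$ for an open disc. Until the end of Proposition \ref{P3} we assume that $f\in M(\C_+)$, that $K\subset\R$ is compact with $|K|>0$, and that one of the following conditions holds. (The second is included for use in Theorem \ref{three}.)
\begin{enumerate}
\item[(A)] There is a sector $\Sigma$ such that $S_{m_k}(it)\notin\Sigma$ for all $t\in K$ and all $k$. We then put $X_k=\{\lambda_{m_k}\}$.
\item[(B)] There exists $q\in(1,2]$ such that $q\lambda_{m_k}<\lambda_{m_k+1}$ for all $k$. We then put $X_k=\{\lambda_{m_k},q\lambda_{m_k}\}$.
\end{enumerate}
When $k$ is understood, we abbreviate $S_{m_k}$ to $S$ and $\lambda_{m_k}$ to $\lambda$. Thus $\lambda\leq x\leq2\lambda$ and $S(s)=\sum_{\lambda_n\leq x}a_ne^{-\lambda_ns}$ for each $x\in X_k$.

\begin{lemma}\label{L1}
There is a constant $C_0$ and, for each $\kappa>0$, a number $\delta_0>0$, with the following property. Let $I$ be a compact interval of length $2r$ such that $|I\setminus K|\leq\delta_0r$, let $1\leq n\leq\delta_0r\lambda$, let $M\geq1$ and let $p:I\to[0,M]$. If, for each $x\in X_k$, there is a polynomial $P_x$ of degree at most $n$ satisfying
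\[
|P_x(it)-p(t)e^{ixt}S(it)|\leq M\qquad(t\in I),
\]
then $p(t)|S(it)|\leq C_0Me^{\kappa n}$ on $I$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=p(t)S(it)$. We first find a polynomial $Q$, of degree at most $2n$, such that
\begin{equation}\label{omit}
e^{-iNt}Q(t)\notin\Sigma(M',\theta,\alpha)\qquad(t\in I\cap K)
\end{equation}
for suitable $N,M',\theta,\alpha$.

In case (A), write $\Sigma=\Sigma(R,\theta,2\alpha)$, and take $Q(t)=P_\lambda(it)$, $N=\lambda$ and $M'=(R+1/\sin\alpha)M$. Any point within distance $M$ of a point of $\Sigma(M',\theta,\alpha)$ lies in $\Sigma(RM,\theta,2\alpha)$, which $\Phi$ omits on $I\cap K$. So (\ref{omit}) holds.

In case (B), take $Q(t)=P_{q\lambda}(it)\overline{P_\lambda(it)}$ for real $t$, and $N=(q-1)\lambda$. Then $e^{-iNt}Q=(\Phi+e_1)\overline{(\Phi+e_2)}$, where $|e_1|,|e_2|\leq M$. This product has positive real part if $|\Phi|>2M$, and modulus at most $9M^2$ otherwise. So (\ref{omit}) holds with $M'=9M^2$, $\theta=\pi$ and $\alpha=\pi/2$.

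Now let $Y=\{t\in I:|Q(t)|>M'\}$ and $l=\lceil\pi/\alpha\rceil$. We cut $I$ at the zeros of the real polynomials $|Q|^2-M'^2$ and $\Im(e^{-i\pi j/l}Q)$, $0\leq j<l$, ignoring any that vanish identically. Apart from a finite set, $Y$ is then a disjoint union of at most $(2l+5)n$ intervals $J$, on each of which $\arg Q$ stays within $\alpha/2$ of a constant $\phi_J$. By (\ref{omit}), a point $t\in J$ lies outside $K$ whenever $\phi_J-Nt$ is at distance less than $\alpha/2$ from $\theta+2\pi\mathbb{Z}$. Hence $|J\setminus K|\geq\frac{\alpha}{2\pi}(|J|-2\pi/N)$, and so
\[
|Y|\leq\frac{2\pi}{\alpha}|I\setminus K|+\frac{2\pi(2l+5)n}{N}\leq C\delta_0r,
\]
where $C$ depends only on $\Sigma$ or $q$.

The Remez inequality (Section 5.1 of \cite{BE}) says that a polynomial of degree at most $d$, which is bounded by $M'$ on $I$ outside a set of measure $\varepsilon r$, where $\varepsilon\leq1$, is bounded by $M'e^{5d\sqrt{\varepsilon}}$ on $I$. (For complex coefficients, consider the real parts of unimodular multiples.) Thus $|Q|\leq M'e^{\kappa n}$ on $I$ if $\delta_0$ is small enough. Finally, $|\Phi|\leq M+|Q|$ in case (A), and $|\Phi|\leq M+|Q|^{1/2}$ in case (B).
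\end{proof}

The polynomials will be supplied by a standard $\bar\partial$ argument.

\begin{lemma}\label{L2}
Let $\zeta\in i\R$, $0<\delta\leq R$ and $0<\rho\leq R/2$. Let $g_-$ and $g_+$ be holomorphic near the sets
\[
D_-=\overline{D}(\zeta,R)\cap\{\sigma\leq2\delta\}\quad\text{and}\quad D_+=\overline{D}(\zeta,R)\cap\{\sigma\geq\delta\},
\]
respectively. Suppose that $|g_\pm|\leq M_1$ on $D_\pm$ and $|g_+-g_-|\leq M_0$ on $D_+\cap D_-$. Then, for each $n$, there is a polynomial $P$ of degree at most $n$ such that
\[
|P-g_\pm|\leq6RM_0/\delta+M_1(\rho/R)^n\quad\text{on }D_\pm\cap\overline{D}(\zeta,\rho).
\]
\end{lemma}

\begin{proof}
Let $\chi(\sigma)$ increase smoothly from $0$ on $(-\infty,\delta]$ to $1$ on $[2\delta,\infty)$, with $\chi'\leq2/\delta$, and let $G=(1-\chi)g_-+\chi g_+$. Then $|\bar\partial G|\leq M_0/\delta$, so the function
\[
\Psi(s)=G(s)-\frac1\pi\int_{D(\zeta,R)}\frac{\bar\partial G(z)}{s-z}\,dA(z)
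\]
is holomorphic on $D(\zeta,R)$ and satisfies $|\Psi-G|\leq2RM_0/\delta$. Hence $|\Psi-g_\pm|\leq3RM_0/\delta$ on $D_\pm$. By Cauchy's estimates, the $n$th Taylor polynomial of $\Psi$ about $\zeta$ differs from $\Psi$ on $\overline{D}(\zeta,\rho)$ by at most $(M_1+3RM_0/\delta)(\rho/R)^n$.
\end{proof}

We first apply these lemmas on large discs. The result takes the place of convergence of the series on $\C_+$.

\begin{proposition}\label{P1}
The function $f$ has no poles in $\C_+$. Further, for any $\rho,\varepsilon>0$ there exists $\delta\in(0,\varepsilon)$ such that, for all large $k$, all $x\in X_k$ and $|s|\leq\rho$,
\[
|S(s)|e^{x\sigma}\leq e^{\varepsilon x}\quad(\sigma\leq\delta),\qquad|S(s)-f(s)|e^{x\sigma}\leq e^{\varepsilon x}\quad(\sigma\geq\delta).
\]
\end{proposition}

\begin{proof}
Choose $b>0$ at which the series converges. The function $A(y)=\sum_{\lambda_n\leq y}a_ne^{-\lambda_nb}$ is bounded, and partial summation gives, with $z=s-b$,
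\begin{align*}
e^{xs}S(s)&=e^{bx}\Big(A(x)+z\int_0^xA(y)e^{(x-y)z}dy\Big),\\
e^{xs}(S-f)(s)&=e^{bx}\Big(A(x)-z\int_x^\infty A(y)e^{(x-y)z}dy\Big)\qquad(\sigma>b).
\end{align*}
Let $\beta=b+1$. The first expression is $O((1+|s|)e^{\beta x})$ when $\sigma\leq\beta$, and so is the second when $\sigma\geq\beta$.

Let $\delta_0$ correspond to $\kappa=1$ in Lemma \ref{L1}. Using a density point of $K$, we fix an interval $I$ of length $2r$ with $|I\setminus K|\leq\delta_0r$. We may assume that $\rho\geq1$ and $iI\subset D(0,\rho)$. Let $0<\delta<\min\{1/2,\delta_0r\}$ and $R=\rho e^{2\beta/\delta}$. Let $s_1,s_2,\ldots$ be the finitely many poles of $f$ in $\overline{D}(0,R)\cap\{\sigma\geq\delta\}$, repeated according to multiplicity, and define
\[
p(s)=\prod_j(s-s_j)(-s-\overline{s_j}),\qquad g_-=pe^{xs}S,\qquad g_+=pe^{xs}(S-f).
\]
Note that $p>0$ on $i\R$. Below, $C$ denotes constants independent of $k$.

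Lemma \ref{L2} applies with $M_1=Ce^{\beta x}$, $M_0=Ce^{2\delta x}$ and $n=\lceil\delta\lambda\rceil$. Since $(\rho/R)^n\leq e^{-\beta x}$, it yields polynomials $P_x$ that approximate $g_\pm$ to within $Ce^{4\delta\lambda}$. For large $k$, Lemma \ref{L1} shows that $|P_x|\leq Ce^{5\delta\lambda}$ on $iI$. By Bernstein's lemma (Theorem 5.5.7 of \cite{R}), the maximum of $|P_x|$ on $\overline{D}(0,\rho)$ is at most $e^{c_1n}$ times its maximum on $iI$, where $c_1>0$ depends only on $I$ and $\rho$. Therefore
\begin{equation}\label{gpm}
|g_\pm|\leq Ce^{(5+c_1)\delta x}\quad\text{on }D_\pm\cap\overline{D}(0,\rho).
\end{equation}
If $f$ had a pole $s_0\in D(0,\rho)\cap\C_+$, we could choose $\delta$ so that $(5+c_1)\delta<\Re s_0$. Then $g_+(s_0)=-(pf)(s_0)e^{xs_0}$, where $(pf)(s_0)\neq0$, contrary to (\ref{gpm}). As $\rho$ can be arbitrarily large, $f$ has no poles in $\C_+$. Thus $p\equiv1$, and the stated estimates follow from (\ref{gpm}) when $(5+c_1)\delta<\varepsilon$.
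\end{proof}

Next comes the maximal inequality. Laplacians are taken in the sense of distributions.

\begin{lemma}\label{L3}
Let $0<\eta<1$ and let $W:D(it_0,5r_0)\to[0,10\eta r_0]$ be continuous. Suppose that $\Delta W\geq-\nu$, where $\nu$ is a positive measure of mass at most $\eta r_0$ satisfying $\nu(D(z,\rho))\leq C_1\rho$ for all discs. Then, for $\tau\in[t_0-r_0,t_0+r_0]$ outside a set of measure at most $C_2\eta^{1/2}r_0$,
\[
W(s)\leq3W(i\tau)+C_2\eta^{1/4}|s-i\tau|\qquad(|s-i\tau|\leq r_0),
\]
where $C_2$ depends only on $C_1$.
\end{lemma}

\begin{proof}
We may assume that $t_0=0$ and $r_0=1$. Testing the positive measure $\mu=\Delta W+\nu$ against a fixed cutoff function shows that $\mu(D(0,4))\leq C\eta$. By the Vitali covering lemma, every $\tau\in[-1,1]$ outside a set of measure $C\eta^{1/2}$ satisfies
\begin{equation}\label{small}
(\mu+\nu)(D(i\tau,\rho))\leq\eta^{1/2}\rho\qquad(0<\rho\leq2).
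\end{equation}
Fix such a $\tau$, let $0<r=|s-i\tau|\leq1$ and put $D'=D(i\tau,2r)$. On $D'$ we have the Riesz decomposition $W=h-G\mu+G\nu$, where $h\geq0$ is the Poisson integral of $W$, and $G$ denotes the Green potential for $D'$, normalized so that $\Delta G\mu=-\mu$. It holds at every point, since the growth condition on $\nu$ makes $G\nu$ continuous. By (\ref{small}),
\[
h(i\tau)\leq W(i\tau)+\frac1{2\pi}\int_0^{2r}\mu(D(i\tau,\rho))\frac{d\rho}{\rho}\leq W(i\tau)+\eta^{1/2}r,
\]
and $h(s)\leq3h(i\tau)$ by Harnack's inequality. Also, $\nu(D'\cap D(s,\rho))$ is at most $\min\{C_1\rho,2\eta^{1/2}r\}$, whence
\[
G\nu(s)\leq\int_{D'}\log\frac{4r}{|s-z|}\,d\nu(z)\leq\int_0^{4r}(2C_1\eta^{1/2}r\rho)^{1/2}\frac{d\rho}{\rho}\leq C\eta^{1/4}r.
\]
The lemma follows, because $W\leq h+G\nu$.
\end{proof}

In the next two propositions we assume further that, for some $\sigma_0>0$,
\begin{equation}\label{saw}
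|f|\leq1\quad\text{on }\omega=\{\sigma+it:d(t)<\sigma<\sigma_0\},\quad\text{where }d(t)=\operatorname{dist}(t,K).
\end{equation}
We put $\tilde f=f$ on $\omega$, and $\tilde f=0$ elsewhere.

\begin{proposition}\label{P2}
For almost every $\tau\in K$ and every $\gamma>0$, there are positive numbers $B,r_0,k_0$ such that
\begin{equation}\label{key}
|S_{m_k}(s)-\tilde f(s)|e^{x\sigma}\leq e^{B+2\gamma x|s-i\tau|}\qquad(|s-i\tau|<r_0,\ x\in X_k)
\end{equation}
for all $k\geq k_0$.
\end{proposition}

\begin{proof}
Let $\delta_0$ correspond to $\kappa=1/28$ in Lemma \ref{L1}. It is enough to treat a fixed $\gamma<\min\{1,\delta_0/28\}$. The points $\tau\in K$ for which suitable $B,r_0,k_0$ exist form an $F_\sigma$ set $K_\gamma$. Given a density point $t_0$ of $K$, we will show that
\begin{equation}\label{half}
|K_\gamma\cap[t_0-r_0,t_0+r_0]|\geq r_0\quad\text{for all small }r_0.
\end{equation}
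It will follow that $K\setminus K_\gamma$ has no density points, and so is null.

\emph{Step 1: a weight, and the choice of constants.} Let $D=D(it_0,5r_0)$, where $5r_0<\sigma_0$, and define
\[
g(s)=\sigma-(2d(t)-|\sigma|)^+.
\]
Then $\sigma-2d(t)\leq g\leq\sigma$ and $D\cap\{g>0\}=D\cap\omega$. The components $J$ of $\R\setminus K$ that meet $(t_0-5r_0,t_0+5r_0)$ have total length $o(r_0)$ as $r_0\to0$. On $D$ we have $g=\sigma-\sum_JH_J$, where
\[
H_J(s)=(|J|-2|t-t_J|-|\sigma|)^+
\]
and $t_J$ is the midpoint of $J$. The measure $|\Delta H_J|$ is at most an absolute constant times length measure on the sides and diagonals of the rhombus supporting $H_J$. It therefore gives mass $O(\min\{\rho,|J|\})$ to any disc of radius $\rho$, and no mass unless $J$ meets the projection of that disc on the $t$-axis. Hence $\nu=2\sum_J|\Delta H_J|$ has mass $o(r_0)$ and satisfies the growth condition of Lemma \ref{L3} with an absolute constant $C_1$. Also, $\Delta g\geq-\nu/2$ on $D$.

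We choose $\eta\in(0,\gamma/33)$ so that $C_2\eta^{1/4}\leq\gamma$ and $C_2\eta^{1/2}\leq1/2$, and then $B\geq4/\eta$ so that
\begin{equation}\label{B}
e^\Lambda-2>500C_0\gamma^{-1}e^{2\Lambda/3}\qquad(\Lambda\geq B).
\end{equation}
Let $r_0$ be so small that $\nu$ has mass at most $\eta r_0$, and that
\begin{equation}\label{dens}
|[\tau-r,\tau+r]\setminus K|\leq\gamma r/100\qquad(0<r\leq r_0)
\end{equation}
for all $\tau\in[t_0-r_0,t_0+r_0]$ outside a set of measure $r_0/2$. The latter is possible by the Hardy--Littlewood maximal inequality. We note that (\ref{dens}) implies $\tau\in K$ and
\begin{equation}\label{dist}
d(t)\leq\gamma|t-\tau|/100\qquad(|t-\tau|\leq r_0).
\end{equation}

\emph{Step 2: joining $S$ to $S-f$.} For $x\in X_k$, let
\[
U=\log(|S|+2)+xg-B,\qquad V=\log|S-f|+(1+\eta)xg-B,
\]
and define $w=w_{k,x}$ on $D$ by
\[
xw=\begin{cases}
\max\{U,0\}&\text{where }g\leq0,\\
\max\{U,V,0\}&\text{where }0<\eta xg<2,\\
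\max\{V,0\}&\text{where }\eta xg\geq2.
\end{cases}
\]
Since $|S-f|\leq|S|+1$ on $\omega$, each point of $\{g=0\}$ has a neighbourhood in which $V\leq U$ wherever $g>0$. On the set where $\log4\leq\eta xg\leq2$, we have $U\leq V$ if $|S-f|\geq1$, and $U\leq\log4+2/\eta-B\leq0$ otherwise. Thus, near any point of $D$, a single one of the three formulae defines $w$. In particular, $w$ is continuous. Let $v$ be the logarithmic potential satisfying $\Delta v=\nu$. It is continuous, and $v$, $g+v$ and $(1+\eta)g+v$ are subharmonic on $D$. Hence $w+v$ is subharmonic on $D$.

We claim that $w\leq10\eta r_0$ for large $k$. Apply Proposition \ref{P1} to a disc containing $D$, with $\varepsilon=\eta r_0$. It shows that, for large $k$,
\[
|S-\tilde f|e^{xg}\leq2e^{\varepsilon x}\quad\text{on }D.
\]
This is immediate where $\sigma\leq\delta$ or $g>0$. Elsewhere we use the inequality $|S|e^{xg}\leq|S-f|e^{x\sigma}+|f|$ and the boundedness of $f$ on $D\cap\{\sigma\geq\delta\}$. It follows that $V\leq\log2+6\eta r_0x$ where $g>0$, and $U\leq\log(2e^{\varepsilon x}+3e^{2/\eta})$ where $\eta xg<2$. This proves the claim.

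Choose $k_0$ so that the claim holds, and $B/\lambda_{m_k}\leq\eta r_0$, when $k\geq k_0$. For any $k_1\geq k_0$, the function
\[
W=\max\{w_{k,x}:k_0\leq k\leq k_1,\ x\in X_k\}
\]
satisfies the hypotheses of Lemma \ref{L3}, because $W+v$ is subharmonic. Moreover,
\begin{equation}\label{SW}
|S_{m_k}-\tilde f|e^{x\sigma}\leq e^{B+x(W+2d(t))}\quad\text{on }D\qquad(k_0\leq k\leq k_1,\ x\in X_k).
\end{equation}
There is thus a subset of $[t_0-r_0,t_0+r_0]$, of measure at least $r_0$, whose points $\tau$ satisfy both (\ref{dens}) and
\begin{equation}\label{W}
W(s)\leq3W(i\tau)+\gamma|s-i\tau|\qquad(|s-i\tau|\leq r_0).
\end{equation}

\emph{Step 3: $W$ vanishes at these points.} Suppose that $a=W(i\tau)>0$ for such a $\tau$, and choose $k\in[k_0,k_1]$ and $y\in X_k$ with $w_{k,y}(i\tau)=a$. Since $g(i\tau)=0$,
\[
\Lambda:=B+ya=\log(|S(i\tau)|+2).
\]
Let $r=\Lambda/(\gamma y)$ and $\delta=\gamma r/25$. Then $r\leq11\eta r_0/\gamma<r_0/3$, and (\ref{dist}) shows that $\overline{D}(i\tau,3r)\cap\{\sigma\geq\delta\}\subset\omega$. If $x\in X_k$, then $x\leq2y$, so (\ref{dist})--(\ref{W}) give
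\[
|S-\tilde f|e^{x\sigma}\leq\exp(B+6ya+7\gamma yr)\leq e^{13\Lambda}\quad\text{on }\overline{D}(i\tau,3r).
\]
Also, $|\tilde f|e^{x\sigma}\leq e^{4\delta y}\leq e^{\Lambda/6}$ when $\sigma\leq2\delta$. We apply Lemma \ref{L2} to $g_-=e^{xs}S$ and $g_+=e^{xs}(S-f)$, with
\[
R=3r,\quad\rho=r,\quad M_0=e^{\Lambda/6},\quad M_1=2e^{13\Lambda},\quad n=\lceil13\Lambda\rceil.
\]
The resulting polynomial $P_x$ satisfies
\[
|P_x(it)-e^{ixt}S(it)|\leq450\gamma^{-1}e^{\Lambda/6}+2\leq500\gamma^{-1}e^{\Lambda/6}\qquad(|t-\tau|\leq r).
\]
Now $n\leq14\Lambda\leq28\gamma r\lambda\leq\delta_0r\lambda$. In view of (\ref{dens}), Lemma \ref{L1} applies with $p\equiv1$, and yields
\[
e^\Lambda-2=|S(i\tau)|\leq500C_0\gamma^{-1}e^{\Lambda/6}e^{\Lambda/2}.
\]
This contradicts (\ref{B}).

Hence $W(i\tau)=0$, and (\ref{key}) follows for $k_0\leq k\leq k_1$ from (\ref{dist})--(\ref{W}). The set of all $\tau\in K\cap[t_0-r_0,t_0+r_0]$ for which (\ref{key}) holds in this range of $k$ is closed, has measure at least $r_0$, and decreases as $k_1$ increases. Letting $k_1\to\infty$, we obtain (\ref{half}).
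\end{proof}

For Taylor series at a point of $(C,1)$ summability, the next formula is due to Rogosinski (see \cite{KP}).

\begin{proposition}\label{P3}
For almost every $\zeta\in iK\cap F$, the sequence $(S_{m_k}(\zeta))$ is bounded and, for any choice of $x_k\in X_k$,
\begin{equation}\label{rog}
S_{m_k}(\zeta+z/x_k)-f(\zeta)=e^{-z}\big(S_{m_k}(\zeta)-f(\zeta)\big)+o(1)\qquad(k\to\infty),
\end{equation}
locally uniformly for $z\in\C$.
\end{proposition}

\begin{proof}
Putting $s=i\tau$ in (\ref{key}), we see that the closed sets
\[
E_j=\{t\in K:|S_{m_k}(it)|\leq j\text{ for all }k\}\qquad(j\in\mathbb{N})
\]
cover almost all of $K$. So we may suppose that $\zeta=i\tau\in F$, where $\tau$ is a density point of some $E_j$ and satisfies the conclusion of Proposition \ref{P2}. Define the entire functions
\[
h_k(z)=e^z\big(S_{m_k}(\zeta+z/x_k)-f(\zeta)\big).
\]
For each $\gamma>0$ we have, on any compact set and for all large $k$,
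\[
|h_k(z)|\leq e^{B(\gamma)+2\gamma|z|}+|e^z|\,|\tilde f(\zeta+z/x_k)-f(\zeta)|.
\]
Thus $(h_k)$ is locally uniformly bounded. The last term is at most $1$ when $\Re z\leq0$. It tends to $0$ when $\Re z>0$, because $d(t)=o(|t-\tau|)$, and so $\zeta+z/x_k\in\omega$ for large $k$. Every locally uniform subsequential limit $h$ of $(h_k)$ is therefore of exponential type zero.

Given $\theta\in\R$, we can find $\theta_k\to\theta$ such that $\tau+\theta_k/x_k\in E_j$, since $\tau$ is a density point of $E_j$. Hence $|h|\leq j+1$ on $i\R$. The Phragm\'en--Lindel\"of principle, applied in both half-planes, shows that $h$ is bounded, and so constant. Thus $h_k-h_k(0)\to0$ locally uniformly, which is (\ref{rog}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The sets
\begin{equation}\label{Kj}
K^j=\{\tau\in[-j,j]:|f(\sigma+it)|\leq j\text{ whenever }|t-\tau|<\sigma<1/j\}
\end{equation}
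are compact, and $F\subset\bigcup_jiK^j$. If (ii) fails at $i\tau\in F$, then $\tau$ belongs to one of the countably many compact sets
\[
K=\{t\in K^j:S_{m_k}(it)\notin\Sigma\text{ for all }k\},
\]
where $\Sigma$ is a sector with rational parameters. It suffices to prove (i) almost everywhere on $iK\cap F$ when $|K|>0$. After dividing $f$ by $j$, we have both (A) and (\ref{saw}), so Proposition \ref{P3} applies.

For each open disc $\Omega$ with rational centre and radius, and each $l\in\mathbb{N}$, consider the closed set
\[
Z(\Omega,l)=\{t\in\R:S_{m_k}(it)\notin\Omega\text{ for all }k\geq l\}.
\]
Almost every $\tau$ is a density point of each of these sets to which it belongs. Let $\zeta=i\tau$ have this property and satisfy the conclusion of Proposition \ref{P3}. Then $(S_{m_k}(\zeta))$ is bounded. Suppose that $f(\zeta)+c$ is one of its limit points, but that $f(\zeta)+ce^{-i\theta}$ is not, for some real $\theta$. Then $\tau\in Z(\Omega,l)$ for some $l$ and some $\Omega$ containing $f(\zeta)+ce^{-i\theta}$. Choose $\theta_k\to\theta$ such that $\tau+\theta_k/\lambda_{m_k}\in Z(\Omega,l)$. By (\ref{rog}), a subsequence of $(S_{m_k}(\zeta+i\theta_k/\lambda_{m_k}))$ converges to $f(\zeta)+ce^{-i\theta}\in\Omega$. This contradicts the definition of $Z(\Omega,l)$, so (i) holds at $\zeta$.
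\end{proof}

\section{Proof of Theorem \ref{two}}

Let $Y_j=\{z\in\overline{\D}:|z-1|\geq1/j\}$. A series of polynomials that converges uniformly on every $Y_j$ has its sum in $\mathcal{A}$. Both examples are built from the following polynomials.

\begin{lemma}\label{L4}
For each $j$ there exists $c_j\in(0,1/2)$ with the following property. For all large $n$ there is a polynomial $\psi=\psi_{j,n}$, of degree at most $n/2$, such that $\psi-1$ vanishes at $0$ to order greater than $c_jn$, and
\[
|z^n\psi(z)|\leq e^{-2c_jn},\qquad|z^n\psi(1/z)|\leq e^{-2c_jn}\qquad(z\in Y_j).
\]
\end{lemma}

\begin{proof}
Runge's theorem provides a polynomial $u$ with $u(0)=1$ and $|u|<1/100$ on the arc $Y_j\cap\T$. There exists $\rho\in(0,1)$ such that $|u(z^{\pm1})|<1/100$ when $z\in Y_j$ and $|z|\geq\rho$. Let $l=\lceil c_jn\rceil$ and
\[
\psi=\sum_{\nu=0}^{l}\binom{2l}{\nu}(1-u)^\nu u^{2l-\nu}.
\]
Then $1-\psi$ is divisible by $(1-u)^{l+1}$, and $|\psi|\leq(8/100)^l\leq e^{-2l}$ wherever $|u|<1/100$. Also, $\deg\psi\leq Cl$ and $|\psi|\leq e^{Cl}$ on $\T$, where $C$ depends only on $u$. If $c_j$ is small enough and $n$ is large, then $Cl\leq n/2$, and the maximum principle gives
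\[
|z^n\psi(z^{\pm1})|\leq\rho^{n-Cl}e^{Cl}\leq e^{-2c_jn}\qquad(|z|\leq\rho),
\]
which deals with the rest of $Y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(a)]
Let $(\rho_k)$ be a bounded nonnegative sequence whose set of limit points is $\{|w|:w\in L\}$. Choose $(m_k)$, with $m_{k+1}>2m_k$, so that $P_k=\rho_kz^{m_k}\psi_{k,m_k}$ satisfies $|P_k|\leq2^{-k}$ on $Y_k$. Then $f=\sum P_k\in\mathcal{A}$, and
\[
T_{m_k}f(z)-f(z)=\rho_kz^{m_k}+o(1)\qquad(z\in\T\setminus\{1\}).
\]
This sequence is bounded, and the moduli of its limit points form the set $\{|w|:w\in L\}$. By Theorem \ref{one}, its set of limit points is $L$ for almost every $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(b)]
If $L$ is empty, then $f(z)=(1-z)^{-2}$ will do. Otherwise we first construct an example along a subsequence, and then send the remaining partial sums to infinity.

Given $j$, fix $r=r_j\in(0,1/16)$ with $24r\log(2/r)<c_j$. Let $b\in\C$ and $z_0\in\T$, let $l=\lceil24rn\rceil$, and let $\varphi_0$ be the Taylor polynomial of order $l-1$ of $bz^{-n}$ about $z_0$. We have $|z^{-n}|\leq e^{16rn}\leq2^l$ on $D(z_0,8r)$. Writing $y=|z-z_0|/r$, we deduce from Cauchy's estimates that
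\[
|\varphi_0-bz^{-n}|\leq2|b|(y/4)^l\quad(y\leq4),\qquad|\varphi_0|\leq2|b|(y/2)^l\quad(y\geq4).
\]
Let $\varphi=\varphi_0+((z-z_0)/r)^l$. As $n\to\infty$, we see that $z^n\varphi\to b$ at the points of $\T$ where $y<1$, and $z^n\varphi\to\infty$ at those where $y>1$. For large $n$ we also have $l\leq c_jn$, and $|\varphi|\leq(1+3|b|)(2/r)^l\leq e^{c_jn}$ on $\T$, and so on $\overline{\D}$. The polynomial $P=z^n\varphi\psi_{j,n}$ then involves only exponents in $[n,2n]$, and
\[
T_{n+l}P=z^n\varphi,\qquad|P|\leq e^{-c_jn}\ \text{ on }Y_j.
\]

Let $(b_j)$ be a sequence in $L$ whose set of limit points is $L$. For each $j$, cover $\T$ by finitely many arcs $\T\cap D(z_0,r_j)$, where $z_0\in\T$. List all these arcs as $J_1,J_2,\ldots$, where $J_k$ comes from the cover with index $j(k)$. We apply the above construction to $J_k$, with $j=j(k)$ and $b=b_{j(k)}$, to obtain a polynomial $P_k$ and an index $m_k=n_k+l_k$. We take $n_k>10n_{k-1}$ so large that $|P_k|\leq2^{-k}$ on $Y_{j(k)}$ and, outside a subset of $\T$ of measure $2^{-k}$,
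\[
|T_{m_k}P_k-b_{j(k)}|<1/k\ \text{ on }J_k,\qquad|T_{m_k}P_k|>k\ \text{ on }\T\setminus J_k.
\]
Then $f_0=\sum P_k\in\mathcal{A}$, and $T_{m_k}f_0-f_0=T_{m_k}P_k+o(1)$ on $\T\setminus\{1\}$. By the Borel--Cantelli lemma, the set of limit points of $(T_{m_k}f_0-f_0)$ is $L$ almost everywhere on $\T$.

Now let $n\notin\{m_k\}$. Since $m_{k+1}>5m_k$, at least one of the intervals $[n,2n]$ and $[n/2,n]$ contains no $m_k$. Omitting finitely many $n$, we define
\[
Q_n(z)=\begin{cases}
nz^n\psi_{j,n}(z)&\text{if }[n,2n]\text{ contains no }m_k,\\
nz^{n+1}\psi_{j,n}(1/z)&\text{otherwise,}
\end{cases}
\]
where $j$ tends to infinity with $n$ so slowly that $\psi_{j,n}$ exists and $|Q_n|\leq n^{-2}$ on $Y_j$. Then $T_{m_k}Q_n$ equals $Q_n$ if $n<m_k$, and $0$ if $n>m_k$. Also, $T_nQ_n$ is either $nz^n$ or $Q_n-nz^{n+1}$, so $|T_nQ_n(z)|\geq n-1$ for each $z\in\T\setminus\{1\}$ and all large $n\notin\{m_k\}$.

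Let $f=f_0+\sum\xi_nQ_n$, where the $\xi_n$ are independent and uniformly distributed on $\D$. For every outcome we have $f\in\mathcal{A}$, and $T_{m_k}f-f=T_{m_k}f_0-f_0+o(1)$ on $\T\setminus\{1\}$. For fixed $z\in\T\setminus\{1\}$ and large $n\notin\{m_k\}$, conditioning on all the variables except $\xi_n$ gives
\[
\mathbb{P}\big(|T_nf(z)|\leq n^{1/4}\big)\leq\frac{n^{1/2}}{(n-1)^2}.
\]
These bounds are summable. By the Borel--Cantelli lemma and Fubini's theorem, there is an outcome for which $T_nf\to\infty$ almost everywhere on $\T$ as $n\to\infty$ outside $\{m_k\}$. The corresponding function $f$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{three}}

After finitely many terms of $(m_k)$ are discarded, condition (B) of Section \ref{main} holds for some $q\in(1,2]$. Let $K$ be one of the sets $K^j$ in (\ref{Kj}) that has positive measure, and divide $f$ by $j$ so that (\ref{saw}) holds. For almost every $\zeta\in iK\cap F$ we may use (\ref{rog}) twice, first with $x_k=\lambda_{m_k}$ and $z=1$, and then with $x_k=q\lambda_{m_k}$ and $z=q$. The left hand sides are the same, so
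\[
(e^{-1}-e^{-q})\big(S_{m_k}(\zeta)-f(\zeta)\big)\to0.
\]
Since the sets $iK^j$ cover $F$, the theorem follows.

\section{Proofs of the applications}

\begin{proof}[Proof of Corollary \ref{C1}]
In case (i) of Theorem \ref{one}, each of the three quantities equals the radius of the largest circle of limit points. In case (ii), each equals $+\infty$. If $(\Re S_{m_k})$ has a limit, then the common value equals its own negative, and so is $0$.
\end{proof}

The other two proofs use Plessner's theorem (see Chapter 8 of \cite{CL}). It states that, at almost every boundary point, a meromorphic function on a disc or half-plane either has a finite nontangential limit or maps every Stolz triangle onto a dense subset of the sphere.

\bigskip

\begin{proof}[Proof of Corollary \ref{C2}]
Let $f$ be holomorphic on $\D$, with $\Re f=u$ and $f(0)\in\R$. On $\T$, the real part of $T_mf$ is $s_m$, and its imaginary part is the conjugate partial sum. Where $u$ has a finite nontangential limit, the images of small Stolz triangles under $f$ are not dense. So $f$ has a finite nontangential limit at almost all such points, and Corollary \ref{C1} can be applied to $s\mapsto f(e^{-s})$.
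\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
By Corollary \ref{C1}, both subsequences tend to $\Re f$ almost everywhere on $E\cap F$. Hence $E\cap F$ is null, and Plessner's theorem gives the result.
\end{proof}

\end{document}
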